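\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arsinh}{\operatorname{arcsinh}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Classification of the rational solutions for three semi-discrete modified Korteweg-de Vries type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rational solutions of the nonlinear lumped self-dual network equation, the semi-discrete lattice potential modified Korteweg-de Vries equation and the semi-discrete modified Korteweg-de Vries equation. They are given by Casorati determinants which depend on a two-periodic background, two integers $N_\pm\ge0$ and finitely many free parameters. For the last equation we prove that every real rational solution is non-singular, we find the sharp amplitude bounds for every order, and we show that the solution splits at large times into $\lceil N_+/2\rceil$ right-moving and $\lceil N_-/2\rceil$ left-moving algebraic solitons.
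\end{abstract}

\keywords{semi-discrete mKdV type equations, rational solutions, classification, Casorati determinants}
\maketitle

\section{Introduction}

Rational solutions of integrable equations describe algebraic solitons and rogue waves, and they connect soliton theory with particle systems and special polynomials. For the Korteweg-de Vries (KdV) equation they are well understood. The decaying ones were described by Airault, McKean and Moser \cite{AMM} and written as Wronskians by Adler and Moser \cite{AM}. Duistermaat and Gr\"unbaum \cite{DG} characterized these potentials by trivial monodromy and reduced them to zero by Darboux transformations.

Much less is known about completeness for lattice versions of the modified KdV (mKdV) equation. We consider the three equations studied by Sun and Zhao \cite{SZ}:
\begin{itemize}
\item the nonlinear lumped self-dual network equation (NLSNE)
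\begin{equation}\label{NLSNE}
\partial_t^2u_m=\big(1+(\partial_tu_m)^2\big)\big(\tan(u_{m-1}-u_m)-\tan(u_m-u_{m+1})\big),
\end{equation}
\item the semi-discrete lattice potential mKdV (sd-lpmKdV) equation
\begin{equation}\label{lp}
p\,\partial_t\ln v_n=\frac{v_{n-1}-v_{n+1}}{v_{n-1}+v_{n+1}},\qquad p\neq0,
\end{equation}
\item the semi-discrete mKdV (sd-mKdV) equation
\begin{equation}\label{sd}
\partial_tw_n=(1+w_n^2)(w_{n-1}-w_{n+1}).
\end{equation}
\end{itemize}
For each of them, Sun and Zhao obtained a sequence of rational solutions in Casoratian form, with one background constant and no further parameter, and analysed its first two non-trivial members.

Several related constructions are known. Generalized Darboux transformations give higher-order rational solitons of discrete mKdV equations \cite{Wen} and of the self-dual network \cite{WYZ}, and the latter also has double Casoratian solutions \cite{EPJ}. Rogue waves of the Ablowitz-Ladik equation were found in \cite{OY}, and waves on periodic backgrounds of \eqref{sd} were studied in \cite{CP}. Haine and Iliev \cite{HI} (see also \cite{GI}) constructed rational solutions of the Toda lattice by Darboux transformations at the two ends of the spectrum. We know of no proof that any list of rational solutions of \eqref{NLSNE}--\eqref{sd} is exhaustive.

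In this paper we give the complete list. Some of its members occur in the works above. What is new, to our knowledge, is the completeness and the uniqueness of the parameters, together with the sharp amplitude bounds and large-time asymptotics for all real rational solutions of \eqref{sd}.

All three equations reduce to the complex modified Volterra equation
\begin{equation}\label{Y}
\partial_ty_n=(1-y_n^2)(y_{n-1}-y_{n+1}).
\end{equation}
A solution of \eqref{sd} or \eqref{Y} is called \emph{rational} if its values at $n=2m$ and at $n=2m+1$ are two rational functions of $(m,t)$. This includes all solutions rational in $(n,t)$, and the dependence on parity is needed for \eqref{NLSNE}. We call $y$ \emph{degenerate} if one of the two functions is identically $1$ or $-1$. In that case \eqref{Y} only says that the other one is independent of $t$.

The paper proceeds as follows. In Sec.~2 we classify the rational solutions of \eqref{Y}. The method adapts the descent of \cite{DG} to the Toda lattice, with $t$ as the variable of the differential equation. Sec.~3 treats \eqref{sd} and the dynamics of its solutions. Secs.~4 and 5 treat \eqref{NLSNE} and \eqref{lp}, and Sec.~6 concludes. Two classical lemmas are verified in an appendix.

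\section{Rational solutions for the modified Volterra equation \eqref{Y}}

A dot and $D$ both denote $\partial_t$, $\Wr$ is the Wronskian in $t$, $[s^l]$ extracts a Taylor coefficient, and $\ep=\pm1$. The index $m$ may run over any coset $m_0+\mathbb Z\subset\mathbb C$, and \emph{generic} means outside a countable set. An identity between rational functions of $m$ that holds on one coset holds identically.

If $r(t)\neq0$ is rational and behaves like a constant times $t^\nu$ at infinity, we say that $e^{\omega t}r(t)$ has \emph{exponent} $\omega$ and \emph{degree} $\nu$. Its logarithmic derivative is $\omega+\nu/t+O(t^{-2})$.

\subsection{Darboux transformation and Casorati determinant solutions}

The Toda lattice
\begin{equation}\label{Toda}
\dot U_m=U_m(V_{m-1}-V_m),\qquad \dot V_m=U_m-U_{m+1},\qquad U_m\not\equiv0,
\end{equation}
is the compatibility condition of
\begin{equation}\label{Lax}
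\psi_{m+1}=-(D+V_m)\psi_m,\qquad U_m\psi_{m-1}=(D+\mu)\psi_m .
\end{equation}
A solution of \eqref{Lax} is called an eigenfunction at $\mu$. It satisfies
\begin{gather}
\psi_{m+1}+V_m\psi_m+U_m\psi_{m-1}=\mu\psi_m,\label{rec}\\
(D+V_m)(D+\mu)\psi_m+U_m\psi_m=0.\label{ODE}
\end{gather}
By \eqref{Toda}, each solution of \eqref{ODE} at one site extends uniquely to an eigenfunction. If $\psi,\phi$ are eigenfunctions at $\mu',\mu$, then \eqref{Lax} gives
\begin{equation}\label{W}
W:=\psi_m\phi_{m+1}-\psi_{m+1}\phi_m=-\Wr(\psi_m,\phi_m),\qquad
\dot W=-V_mW-\mu\psi_m\phi_{m+1}+\mu'\psi_{m+1}\phi_m .
\end{equation}
The next two lemmas are forms of the Darboux and Miura transformations (cf.\ \cite{MS,Wad}). They are proved in the Appendix.

\begin{Lem}\label{L1}
Let $\phi\ne0$ be an eigenfunction at $\mu_1$ and $h_m=\dot\phi_m/\phi_m$. Then
\[
\wt U_m=U_m+\dot h_m=U_m\frac{\phi_{m+1}\phi_{m-1}}{\phi_m^2},\qquad \wt V_m=V_m+h_m-h_{m+1}
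\]
solve \eqref{Toda}, and $D-h_m$ maps eigenfunctions of $(U,V)$ to eigenfunctions of $(\wt U,\wt V)$ at the same $\mu$. Moreover, $(\wt U,\wt V)$ has an eigenfunction at $\mu_1$ with logarithmic derivative $\wh h_m=-V_m-\mu_1-h_m$, which transforms $(\wt U,\wt V)$ into $(U_{m+1},V_{m+1})$.
\end{Lem}

\begin{Lem}\label{L2}
Let $y$ solve \eqref{Y} with $y_n^2\not\equiv1$, and put $A_n=(1-y_n)(1+y_{n-1})$. Then
\begin{equation}\label{UV}
U_m=A_{2m}A_{2m-1},\qquad V_m=A_{2m}+A_{2m+1}
\end{equation}
solve \eqref{Toda} and have eigenfunctions $\xi$ at $\mu=0$ and $\eta$ at $\mu=4$ with
\begin{equation}\label{SR}
S_m:=\frac{\xi_{m+1}}{\xi_m}=-(1+y_{2m})(1-y_{2m+1}),\qquad
R_m:=\frac{\eta_{m+1}}{\eta_m}=(1+y_{2m})(1+y_{2m+1}).
\end{equation}
Conversely, let $\xi,\eta$ be non-zero eigenfunctions at $0,4$ of a solution of \eqref{Toda}, with $S_m\not\equiv R_m$. Then \eqref{SR} defines a solution of \eqref{Y} which satisfies \eqref{UV}. In both cases
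\begin{equation}\label{yxi}
2+2y_{2m}=D\ln(\xi_m/\eta_m),\qquad 2+2y_{2m+1}=-V_m-D\ln\Wr(\xi_m,\eta_m).
\end{equation}
\end{Lem}

The constant solution $(U,V)=(\kappa^2,V^0)$, $\kappa\ne0$, has the eigenfunctions
\[
E_m(k)=(\kappa k)^me^{-(V^0+\kappa k)t}\quad\text{at}\quad\mu(k)=V^0+\kappa(k+k^{-1}).
\]
Put $\mu_\ep=\mu(\ep)$ and $\omega_\ep=-V^0-\ep\kappa$. For odd polynomials $\theta^\ep(s)=\sum_{j\ge1}\theta^\ep_js^{2j-1}$ define
\[
\phi^\ep_j=[s^{2j-1}]\,E_m(\ep e^s)\,e^{\theta^\ep(s)},\qquad j\ge1 .
\]
This function has exponent $\omega_\ep$ and degree $2j-1$. It involves only $\theta^\ep_1,\dots,\theta^\ep_j$, and the last of these enters through the term $\theta_j^\ep E_m(\ep)$.

For integers $N_\pm\ge0$ let
\[
K=N_++N_-,\qquad d_\ep=\tfrac12N_\ep(N_\ep+1),\qquad
\Phi=(\phi^+_1,\dots,\phi^+_{N_+},\phi^-_1,\dots,\phi^-_{N_-}).
\]
Put $\tau_m=\Wr(\Phi)$, $T\psi=\Wr(\Phi,\psi)/\tau_m$ and
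\begin{equation}\label{tau}
U_m=\kappa^2+D^2\ln\tau_m,\qquad V_m=V^0+D\ln(\tau_m/\tau_{m+1}).
\end{equation}
Empty determinants equal $1$. Since $-(D+V^0)$ acts on $E_m(k)$ as the shift in $m$, these Wronskians are Casorati determinants up to sign. Apart from the parametrization, \eqref{tau} is the family of \cite{HI,GI}.

\begin{Lem}\label{L3}
The function $\tau_m$ is $E_m(1)^{N_+}E_m(-1)^{N_-}$ times a polynomial in $(m,t)$ whose leading coefficient in $t$ is a non-zero constant, and \eqref{tau} solves \eqref{Toda}. For $k\ne\pm1$, its eigenfunctions at $\mu(k)$ are spanned by $TE(k)$ and $TE(1/k)$, both of degree $0$. Its eigenfunctions at $\mu_\ep$ are spanned by $TE(\ep)$ and $T\phi^\ep_{N_\ep+1}$, of degrees $-N_\ep$ and $N_\ep+1$.
\end{Lem}

\begin{proof}
We use induction on $K$, adding the claim that $\deg T\phi^\ep_j=2j-1-N_\ep$ for $j>N_\ep$. The odd part in $s$ of $E(\ep e^s)e^{\theta^\ep(s)}$ is an eigenfunction of the constant solution at $V^0+2\ep\kappa\cosh s$. Its image under $T$ has lowest Taylor coefficient $T\phi^\ep_{N_\ep+1}$, which is therefore an eigenfunction at $\mu_\ep$.

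Apply Lemma~\ref{L1} with this eigenfunction. This raises $N_\ep$ by one and replaces $T$ by $(D-h)T$, where $h=\omega_\ep+(N_\ep+1)/t+O(t^{-2})$. The operator $D-h$ preserves the degree of a function whose exponent is not $\omega_\ep$. If the exponent is $\omega_\ep$ and the degree is not $N_\ep+1$, it lowers the degree by exactly one. In both cases the leading coefficient is multiplied by a non-zero number independent of $m$. All claims follow.
\end{proof}

In particular, an eigenfunction of \eqref{tau} at $\mu_\ep$ is either a multiple of $TE(\ep)$, or a multiple of $T\phi^\ep_{N_\ep+1}$ for exactly one value of $\theta^\ep_{N_\ep+1}$.

\subsection{Completeness for the Toda lattice}

\begin{Thm}\label{T1}
Let $U,V\in\mathbb C(m,t)$ solve \eqref{Toda} and have degree at most $0$ in $m$. Then their limits as $m\to\infty$ are constants $\kappa^2\ne0$ and $V^0$. Once the root $\kappa$ is fixed, $(U,V)$ has the form \eqref{tau} with unique $N_\pm$ and unique $\theta^\ep_j$, $1\le j\le N_\ep$.
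\end{Thm}

\begin{proof}
\emph{Step 1: all eigenfunctions are meromorphic in $t$.} Expand $U$ and $V$ in powers of $1/m$ over $\mathbb C(t)$. By \eqref{Toda}, the $t$-derivatives of the coefficients of $m^{-j}$ are polynomials in the coefficients of lower index, and they vanish for $j=0$. So the limits are constant and $U,V\in\mathbb C[t][[1/m]]$.

If $t-t_0$ divided the reduced denominator of $U$ or $V$, it would then divide the numerator too, which is impossible. Hence, for each $t_0\in\mathbb C$, the functions $U_m,V_m$ are holomorphic at $t_0$ for all but finitely many $m$. Work on a generic coset. At some site all solutions of \eqref{ODE} are holomorphic at $t_0$, and \eqref{Lax} carries them to the other sites by differential operators with rational coefficients. Thus, for every $\mu$, all solutions of \eqref{ODE} are meromorphic on $\mathbb C$.

\emph{Step 2: the poles.} From \eqref{Toda},
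\begin{equation}\label{T2nd}
D^2\ln U_m=U_{m+1}-2U_m+U_{m-1}.
\end{equation}
Let $e_m$ be the order of $U_m$ at $t_0$. The principal part of the left side is $-e_m(t-t_0)^{-2}$, and that of $U_m$ vanishes for large $|m|$. By recursion in $m$, the principal part of $U_m$ is $-l_m(t-t_0)^{-2}$, where $(l_m)$ is a finitely supported integer sequence with
\[
l_{m+1}-2l_m+l_{m-1}=e_m .
\]
If $l_m\ne0$, then $e_m=-2$. So $(l_m)$ has no negative minimum, that is, $l_m\ge0$.

Let $\sigma_m$ be the monic polynomial $\prod_{t_0}(t-t_0)^{l_m(t_0)}$. Then $U_m-D^2\ln\sigma_m$ is a polynomial in $t$, and comparison of orders gives $U_m=c_m\sigma_{m+1}\sigma_{m-1}/\sigma_m^2$ with $c_m\neq0$ independent of $t$. The number $d=\deg\sigma_m$ is minus the coefficient of $t^{-2}$ of $U_m$ at $t=\infty$. It is rational in $m$ and an integer for all generic $m$, hence constant. Therefore $U_m=c_m+D^2\ln\sigma_m$.

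Expanding this at $t=\infty$ shows that $c_m$ and the power sums of the roots of $\sigma_m$ are rational in $m$. Thus $\sigma\in\mathbb C(m)[t]$, so $U_m/c_m\to1$ as $m\to\infty$ and $c_m$ is bounded. Letting $t\to\infty$ in \eqref{T2nd} shows that $c_m$ is affine in $m$. Hence $c_m=\kappa^2\ne0$. By \eqref{Toda}, $V_m-D\ln(\sigma_m/\sigma_{m+1})$ depends on neither $t$ nor $m$, so it equals $V^0$. We obtain
\begin{equation}\label{inf}
U_m=\kappa^2-d\,t^{-2}+O(t^{-3}),\qquad V_m=V^0+B_mt^{-2}+O(t^{-3}),
\end{equation}
where $B_m$ is rational in $m$, $d\ge0$ is an integer, and $d=0$ only for the constant solution.

\emph{Step 3: the ends of the spectrum.} For $\mu=\mu_\ep$ and $\psi_m=E_m(\ep)\varphi$, equation \eqref{ODE} becomes
\[
\ddot\varphi+(V_m-V^0)\dot\varphi+\big(U_m-\kappa^2+\ep\kappa(V_m-V^0)\big)\varphi=0 .
\]
By \eqref{inf}, $t=\infty$ is a regular singular point, and the indicial equation for $\varphi\sim t^\nu$ is $\nu(\nu-1)=d-\ep\kappa B_m$. By Step 1 all solutions are rational in $t$. So the indices are integers $-N_\ep$ and $N_\ep+1$ with $N_\ep\ge0$. They do not depend on generic $m$, since $B_m$ is rational and takes only countably many values. Adding the two indicial equations gives
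\begin{equation}\label{dsum}
2d=N_+(N_++1)+N_-(N_-+1).
\end{equation}

The normalized solution of lowest degree is $\varphi_m=t^{-N_\ep}\big(1+\sum_{j\ge1}g_j(m)t^{-j}\big)$. The Frobenius recursion for it has no resonance, so $g_j\in\mathbb C(m)$. For uncountably many $m$ this series is rational in $t$. Hence the Hankel matrix $(g_{i+j}(m))$ has rank below one fixed bound for infinitely many $m$, and therefore has finite rank over $\mathbb C(m)$. By Kronecker's rationality criterion, $\varphi\in\mathbb C(m,t)$.

On functions of exponent $\omega_\ep$, the operator $-(D+V_m)$ preserves the degree and multiplies the leading coefficient by $\ep\kappa$. It therefore sends $\phi_m=E_m(\ep)\varphi_m$ to $\phi_{m+1}$, and $\phi$ is an eigenfunction at $\mu_\ep$.

\emph{Step 4: descent.} We use induction on $d$, the case $d=0$ being clear. If $d>0$, then by \eqref{dsum} we can choose $\ep$ with $N_\ep>0$. Apply Lemma~\ref{L1} with $\phi$. The function $h=\omega_\ep+\dot\varphi/\varphi$ is rational, has degree at most $0$ in $m$, and equals $\omega_\ep-N_\ep/t+O(t^{-2})$. So $(\wt U,\wt V)$ satisfies the hypotheses, with the same $\kappa^2,V^0$ and with $\wt d=d-N_\ep$. By induction it has the form \eqref{tau}, with orders $\wt N_\pm$.

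Since $\wh h=\omega_\ep+N_\ep/t+O(t^{-2})$, the eigenfunction that reverses the step has positive degree. By Lemma~\ref{L3} it is a multiple of $T\phi^\ep_{\wt N_\ep+1}$ for one value of the new parameter. Hence $(U_{m+1},V_{m+1})$ has the form \eqref{tau}. Replacing $\theta^\pm(s)$ by $\theta^\pm(s)-s$ removes the shift.

\emph{Step 5: uniqueness.} By Lemma~\ref{L3}, the degrees of the eigenfunctions determine $N_\pm$. Suppose that $N_\ep>0$, and that $(U,V)$ arises from the solution $(U',V')$ with order $N_\ep-1$ by a step with logarithmic derivative $h$. Then $\wh h=-V'-\mu_\ep-h$ belongs to the eigenfunction of $(U,V)$ of degree $-N_\ep$, which is unique up to a factor. So $(U,V)$ determines $\wh h$, then $(U',V')$ by Lemma~\ref{L1}, and then $h$. By induction $(U',V')$ determines all parameters except $\theta^\ep_{N_\ep}$, and $h$ determines that one.
\end{proof}

\subsection{Rational solutions to \eqref{Y}}

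We choose the following data.
\begin{itemize}
\item[(i)] A background $y^0_{2m}=\alpha$, $y^0_{2m+1}=\beta$ with $\alpha,\beta\in\mathbb C\setminus\{\pm1\}$. For each background we fix a root $\kappa$ of $\kappa^2=(1-\alpha^2)(1-\beta^2)$ and put
\[
V^0=2-2\alpha\beta,\qquad k_0=-\frac{(1+\alpha)(1-\beta)}{\kappa},\qquad k_4=\frac{(1+\alpha)(1+\beta)}{\kappa}.
\]
Then $\mu(k_0)=0$ and $\mu(k_4)=4$.
\item[(ii)] Integers $N_\pm\ge0$ and complex numbers $\theta^\ep_j$, $1\le j\le N_\ep$.
\item[(iii)] The functions $\xi^0=E(k_0)$ and $\eta^0=E(k_4)$, with two alternatives. If $\alpha=\beta$, then $k_0$ is a sign $\ep$, and we may instead take $\xi^0=\phi^\ep_{N_\ep+1}$ with any $\theta^\ep_{N_\ep+1}$. If $\alpha=-\beta$, then $k_4$ is a sign $\ep$, and we may likewise take $\eta^0=\phi^\ep_{N_\ep+1}$.
\end{itemize}
Let $F_{2m}$, $G_{2m}$, $F_{2m+1}$, $G_{2m+1}$ be the polynomial factors, normalized to be monic in $t$, of
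\[
\Wr(\Phi,\xi^0)_m,\qquad \Wr(\Phi,\eta^0)_m,\qquad \tau_{m+1},\qquad \Wr(\Phi,\xi^0,\eta^0)_m,
\]
respectively.

\begin{Thm}\label{T2}
The formula
\begin{equation}\label{ysol}
y_n=y_n^0+\tfrac12D\ln(F_n/G_n)
\end{equation}
is a bijection from the data {\rm(i)--(iii)} onto the non-degenerate rational solutions of \eqref{Y}.
\end{Thm}

\begin{proof}
Given the data, $\xi=T\xi^0$ and $\eta=T\eta^0$ are eigenfunctions of \eqref{tau} at $0$ and $4$ with different exponents. Lemma~\ref{L2} gives a non-degenerate rational solution. Formula \eqref{ysol} follows from \eqref{yxi} and Jacobi's identity $\Wr(\xi,\eta)=\Wr(\Phi,\xi^0,\eta^0)/\tau_m$.

Conversely, let $y$ be a non-degenerate rational solution. We first show that it is bounded as $m\to\infty$. Write \eqref{Y} as
\begin{equation}\label{log}
D\ln\frac{1+y_n}{1-y_n}=2(y_{n-1}-y_{n+1}).
\end{equation}
On each parity class the left side is $\dot\ell/\ell+O(1/m)$, where $\ell\in\mathbb C(t)$ is the leading coefficient in $m$ of $(1+y_n)/(1-y_n)$. Hence $y_n=O(m)$ on both classes.

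Suppose that $y_n=g(t)m+O(1)$ with $g\ne0$ on one class. On that class the left side of \eqref{log} is $-2\dot g/(g^2m)+O(m^{-2})$. A first difference of a rational function has no $1/m$ term, so $g$ is constant. On the other class \eqref{log} then gives $\dot\ell/\ell=-2g$, which is impossible for rational $\ell$. So $y_{2m}$ and $y_{2m+1}$ have limits $\alpha$ and $\beta$, and these are constant by \eqref{Y}.

Theorem~\ref{T1} now applies to \eqref{UV}, whose limits are $(1-\alpha^2)(1-\beta^2)$ and $2-2\alpha\beta$. It shows that $\alpha,\beta\neq\pm1$ and gives unique data (ii). The eigenfunction $\xi$ is determined by $y$ up to a factor and has a rational logarithmic derivative.

If $k_0\ne\pm1$, then $\xi$ is a combination of $TE(k_0)$ and $TE(1/k_0)$. Their exponents differ, so only one of them occurs. It is $TE(k_0)$, because $S_m\to\kappa k_0$ as $m\to\infty$. If $k_0=\pm1$, the remark after Lemma~\ref{L3} gives exactly one of the choices in (iii). The same argument applies to $\eta$.
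\end{proof}

\section{Rational solutions for the sd-mKdV equation \eqref{sd}}

\subsection{Casorati determinant solutions}

The complex rational solutions of \eqref{sd} are $w=-iy$. We now select the real ones. For $a,b\in\mathbb R$ put
\[
q_{2m}=a,\qquad q_{2m+1}=b,\qquad \kappa=\cosh a\cosh b,\qquad \gamma_\ep=a+\ep b .
\]
Call $(N_+,N_-)$ \emph{admissible} if $N_\ep=0$ whenever $\gamma_\ep=0$. For $\gamma_\ep\ne0$ let
\[
Z^\ep_n(s)=\ep\tanh q_n\cosh q_{n+1}+\sinh q_{n+1}\cosh s-i\sinh s,\qquad
\delta^\ep_n=\frac{\cosh q_n}{2\sinh(q_n+\ep q_{n+1})},
\]
so that $\sqrt{Z_n^\ep(s)/Z_n^\ep(0)}=1-i\ep\delta_n^\ep s+O(s^2)$. With $\vartheta^\ep(s)=\sum_{j=1}^{N_\ep}\vartheta^\ep_js^{2j-1}$ define
\begin{equation}\label{f}
f_n=\det\Big([s^{2j-1}]\,(\ep e^s)^r\sqrt{Z^\ep_n(s)/Z^\ep_n(0)}\;e^{ns/2-\ep\kappa t\sinh s+\vartheta^\ep(s)}\Big).
\end{equation}
The rows are $r=0,\dots,K-1$, and the columns are the pairs $(\ep,j)$ with $1\le j\le N_\ep$. For each parity of $n$, this is a polynomial in $(n,t)$.

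\begin{Thm}\label{T3}
The real rational solutions of \eqref{sd} are exactly
\begin{equation}\label{wsol}
w_n=\sinh q_n+\im(\dot f_n/f_n),
\end{equation}
with $a,b\in\mathbb R$, $(N_+,N_-)$ admissible and $(\vartheta^\ep_j)\in\mathbb R^{K}$. Different data give different solutions.
\end{Thm}

\begin{proof}
If $w$ is real, then $y=iw$ is non-degenerate, and Theorem~\ref{T2} applies with $\alpha=i\sinh a$, $\beta=i\sinh b$. Here $|k_0|=|k_4|=1$, $k_4\ne-1$ and $k_0\ne1$. Moreover, $k_4=1$ exactly when $\gamma_+=0$, and $k_0=-1$ exactly when $\gamma_-=0$.

By \eqref{yxi}, the coefficients of $t^{-1}$ in $2y_{2m}$ and $2y_{2m+1}$ are the integers $\deg\xi-\deg\eta$ and $-\deg\xi-\deg\eta$. They must be purely imaginary, so $\deg\xi=\deg\eta=0$. By Lemma~\ref{L3}, this forces $\xi^0=E(k_0)$, $\eta^0=E(k_4)$ and admissibility.

Write $k=\ep e^s$. Eliminating the columns $E(k_0)$, $E(k_4)$ shows that $F_{2m},G_{2m},F_{2m+1},G_{2m+1}$ are obtained from $\tau_m$ by multiplying the generating function $E_m(k)e^{\theta^\ep(s)}$ by
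\[
k-k_0,\qquad k-k_4,\qquad k,\qquad (k-k_0)(k-k_4),
\]
respectively. Multiplication by an invertible even series in $s$ is a triangular column operation. So only the odd part of the logarithm of the generating function matters. Direct multiplication shows that
\[
(k-k_0)(k^{-1}-k_4)\quad\text{and}\quad k(k^{-1}-k_0)(k^{-1}-k_4)
\]
are constant multiples of $Z_0^\ep(s)$ and $Z_1^\ep(s)$. Define $\vartheta^\ep$ by
\[
\vartheta^\ep=\theta^\ep+\tfrac12\big[\ln\big((k-k_0)(k-k_4)\big)\big]_{\rm odd}\pmod{s^{2N_\ep+1}} .
\]
Then $F_n$ is a constant multiple of $f_n$, and $G_n$ is a constant multiple of the same determinant with $Z^\ep_n(-s)$ in place of $Z^\ep_n(s)$.

The coefficients of $Z^\ep_n(-s)$ are the complex conjugates of those of $Z_n^\ep(s)$. Hence $-\bar y$ is the solution with parameters $\bar\vartheta$. By the uniqueness in Theorem~\ref{T2}, $y$ is purely imaginary if and only if $\vartheta$ is real. In that case \eqref{ysol} becomes \eqref{wsol}.
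\end{proof}

For $a=b$, $\sinh a=-c$, $(N_+,N_-)=(1,0)$ and $\vartheta^+_1=\frac12$ we recover the first solution of \cite{SZ},
\[
w_n=-c+\frac{4c(1+c^2)}{1+4c^2(n+1-2(1+c^2)t)^2}.
\]
For $a\ne\pm b$ and $N_+=N_-=1$ we obtain a head-on collision, which does not occur in \cite{SZ}:
\[
f_n=\tfrac12-2\prod_{\ep=\pm1}\Big(\frac{n+1}2+\vartheta_1^\ep-\ep\kappa t-i\ep\delta_n^\ep\Big).
\]

\subsection{Regularity and amplitudes}

For synchronized bright solitons of the Ablowitz-Ladik lattice, the quantities $\arsinh(\text{amplitude})$ are known to add; see \cite{JG}, where the formula is also attributed to Adriazola and Kevrekidis. A two-sided law of the same kind holds here.

\begin{Thm}\label{T4}
For the data of Theorem~\ref{T3} and each parity, the polynomial $f_n$ has no zero on $\mathbb R^2$. Thus every real rational solution of \eqref{sd} is non-singular. It satisfies
\begin{equation}\label{amp}
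\big|\arsinh w_n(t)-(-1)^{N_+}q_{n+K}\big|\le N_+|a+b|+N_-|a-b| .
\end{equation}
At any prescribed point $(n,t)$, every value of $w_n(t)$ that satisfies \eqref{amp} strictly is attained for some $\vartheta\in\mathbb R^K$.
\end{Thm}

\begin{proof}
We use induction on $K$, the case $K=0$ being trivial. Let a tilde mark the solution with $N_\ep$ raised by one, where $\gamma_\ep\ne0$. Formula \eqref{f} is invariant under $n\to n+1$, $a\leftrightarrow b$, $\vartheta^\pm\to\vartheta^\pm-s/2$. So it suffices to treat the even class $n=2m$, with $m$ real.

Let $\phi=T\phi^\ep_{N_\ep+1}$ and $\mu=\mu_\ep=2+2\ep\cosh\gamma_\ep$, and put
\[
X=\phi_{m+1}-S_m\phi_m,\qquad Y=\phi_{m+1}-R_m\phi_m,\qquad \rho=X/Y .
\]
By \eqref{W} and \eqref{SR},
\begin{equation}\label{XY}
\begin{gathered}
\dot X=S_mX-\mu\phi_{m+1},\qquad \dot Y=(R_m-4)Y-(\mu-4)\phi_{m+1},\\
2\phi_{m+1}=(1+y_{2m+1})X+(1-y_{2m+1})Y .
\end{gathered}
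\end{equation}
By Jacobi's identity, $X$ and $Y$ are non-zero constant multiples of $e^{\omega_\ep t}\wt F_{2m}/F_{2m}$ and $e^{\omega_\ep t}\wt G_{2m}/G_{2m}$. For real $t$ we have $G_n=\overline{F_n}$, and likewise with tildes. Hence $|\rho|$ is constant on the real line. As $t\to\infty$, $\rho\to(\ep-k_0)/(\ep-k_4)$. Since $|\ep-k|^2=\ep(\mu_\ep-\mu(k))/\kappa$ for $|k|=1$, we get
\[
|\rho|^2=\frac{\mu}{\mu-4}.
\]
By the induction hypothesis, \eqref{XY} is a linear system for $(X,Y)$ with continuous coefficients on $\mathbb R$. So $X$ and $Y$ have no common real zero. As $|X|=|\rho||Y|$, neither of them vanishes, and $\wt f_{2m}\ne0$.

Next, $\wt y_{2m}=y_{2m}+\dot\rho/(2\rho)$, and \eqref{XY} turns this into
\[
\wt y_{2m}=-\frac{\mu-2}{2}\,y_{2m+1}+\frac14\Big((\mu-4)(1+y_{2m+1})\rho-\frac{\mu}{\rho}(1-y_{2m+1})\Big).
\]
The two terms in the large bracket are complex conjugates, and $\mu(\mu-4)=4\sinh^2\gamma_\ep$. Therefore
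\[
\wt w_{2m}=-\ep\,w_{2m+1}\cosh\gamma_\ep+\sqrt{1+w_{2m+1}^2}\;|\sinh\gamma_\ep|\,\sin\Omega,
\]
where $\Omega=\arg\big((\mu-4)(1+iw_{2m+1})\rho\big)$. By the addition formula for $\sinh$,
\begin{equation}\label{step}
|\arsinh\wt w_n+\ep\arsinh w_{n+1}|\le|\gamma_\ep|,
\end{equation}
and \eqref{amp} follows by induction.

Finally, varying the new parameter $\vartheta^\ep_{N_\ep+1}$ leaves $w$ unchanged and adds a multiple of $TE(\ep)$ to $\phi$. Independent eigenfunctions give independent solutions of \eqref{XY}, because $X-Y=2(1+y_{2m})\phi_m$. So at fixed $t$ the number $\rho$ is a non-constant M\"obius function of this real parameter, and it covers its circle except for one point. Hence $\sin\Omega$ takes every value in $(-1,1)$, and all values that satisfy \eqref{step} strictly occur. The last claim follows by induction.
\end{proof}

On a constant background $\sinh a\neq0$ we have $N_-=0$. The supremum of $|w_n(t)|$ over all solutions of order $N_+=N$ is then exactly $\sinh((2N+1)|a|)$.

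\subsection{Dynamics}

Define polynomials $P_l(t_1,t_3,\dots)$ by $\sum_lP_l\lambda^l=\exp(t_1\lambda+t_3\lambda^3+\cdots)$, with $P_l=0$ for $l<0$. We use three facts about the Yablonskii-Vorob'ev polynomial $Q_N(z)$, which is real and monic of degree $N(N+1)/2$:
\begin{itemize}
\item it is a non-zero multiple of $\det(P_{2j-1-r})_{0\le r<N,\,1\le j\le N}$ at $(t_1,t_3,t_5,\dots)=(z,-\frac43,0,\dots)$ \cite{KO};
\item its roots are simple \cite{FOU};
\item exactly $\lceil N/2\rceil$ of them are real \cite{Rof}.
\end{itemize}
The use of such roots to locate the components of a rational solution follows Yang and Yang \cite{YY}; see \cite{ZHFP} for algebraic solitons of the massive Thirring model.

\begin{Thm}\label{T5}
As $t\to\pm\infty$, the solution \eqref{wsol} satisfies, uniformly in $n$,
\[
w_n(t)=\sinh q_n-\sum_{\ep=\pm1}\ \sum_{z\in\mathbb R,\ Q_{N_\ep}(z)=0}\frac{\kappa\,\delta^\ep_n}{(x^\ep_z)^2+(\delta_n^\ep)^2}+O(|t|^{-1/3}),
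\]
where, with the real cube root,
\[
x_z^\ep=\frac{n+K-1}{2}+\vartheta_1^\ep-\ep\kappa t-\frac z2\,(\ep\kappa t)^{1/3}.
\]
\end{Thm}

\begin{proof}
Fix the parity and regard $f=f_n$ as a polynomial in $x=n/2$ and $t$. A sign $\ep$ with $N_\ep=0$ is omitted throughout. Replace the powers $k^r$ in the rows of \eqref{f} by the basis $(k-1)^r(k+1)^{K-1-r}$, and put $\lambda=\tanh(s/2)$. Up to an even factor independent of $r$, this basis element is $\lambda^re^{(K-1)s/2}$ at $k=e^s$ and $\lambda^{K-1-r}e^{(K-1)s/2}$ at $k=-e^s$. Since $\lambda$ is odd in $s$, replacing $[s^{2j-1}]$ by $[\lambda^{2j-1}]$ is a constant triangular column operation. Hence, up to a constant factor,
\[
f=\det\big(P_{2j-1-r}(t^+_1,t_3^+,\dots)\ \big|\ P_{2j-K+r}(t^-_1,t_3^-,\dots)\big),
\]
where
\[
\sum_lt^\ep_l\lambda^l=\Big(x+\frac{K-1}2\Big)s-\ep\kappa t\sinh s+\vartheta^\ep(s)+\frac12[\ln Z_n^\ep]_{\rm odd}.
\]
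Each $t_l^\ep$ is affine in $(x,t)$. From $s=2\lambda+\frac23\lambda^3+\cdots$ and $\sinh s=2\lambda+2\lambda^3+\cdots$ we get
\[
t_1^\ep=2\Big(x+\frac{K-1}2+\vartheta_1^\ep-\ep\kappa t-i\ep\delta_n^\ep\Big),\qquad
t_3^\ep=\frac13t_1^\ep-\frac43\ep\kappa t+\text{const}.
\]

Give $t_l^\ep$ the weight $l$ and take the Laplace expansion along the first $N_+$ columns. Each term is a product of two weighted homogeneous minors, of weights $d_+-e$ and $d_--e$ for some $e\ge0$. Only the rows $r=0,\dots,N_+-1$ give $e=0$, and these two minors are, up to sign, the determinants recalled above. In particular, $f$ has degree $d_++d_-$ in $x$, with constant leading coefficient.

Put $\zeta=(\ep\kappa t)^{1/3}$ and $t_1^\ep=z\zeta$ with $z$ bounded. Then $t_3^\ep/\zeta^3=-\frac43+O(\zeta^{-2})$, and $t_l^\ep/\zeta^l=O(\zeta^{-2})$ for $l\ge5$. Also $t_1^{-\ep}=4\zeta^3(1+O(\zeta^{-2}))$, and all $t_l^{-\ep}$ are $O(\zeta^3)$. Consequently
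\[
f=C\,\zeta^{d_\ep+3d_{-\ep}}\big(Q_{N_\ep}(z)+O(\zeta^{-2})\big),\qquad C\ne0,
\]
where the bracket is a polynomial in $z$ and $1/\zeta$. By the implicit function theorem, each root $z$ of $Q_{N_\ep}$ continues to a root $z+O(\zeta^{-2})$ of the bracket, analytic in $1/\zeta$. The corresponding zero $x_*(t)$ of $f$ satisfies
\begin{equation}\label{roots}
x-x_*(t)=x_z^\ep-i\ep\delta_n^\ep+O(\zeta^{-1}),\qquad \dot x_*=\ep\kappa+O(\zeta^{-2}).
\end{equation}

For large $|t|$ these $d_++d_-$ zeros are distinct, so they are all the zeros of $f$. Thus
\[
w_n-\sinh q_n=-\sum\im\frac{\dot x_*}{x-x_*}.
\]
Uniformly for real $x$, a non-real $z$ contributes $O(\zeta^{-1})$, and a real $z$ contributes the stated term up to $O(\zeta^{-1})$.
\end{proof}

Every real rational solution therefore splits into $\lceil N_+/2\rceil$ algebraic solitons with asymptotic velocity $2\kappa$ and $\lceil N_-/2\rceil$ with asymptotic velocity $-2\kappa$. Within each group the solitons have the same shape and separate like $|t|^{1/3}$. In particular, \eqref{sd} has no real rational rogue wave: the background is the only real rational solution that tends to it uniformly as $t\to\infty$.

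\section{Rational solutions for the NLSNE \eqref{NLSNE}}

If $u$ solves \eqref{NLSNE}, then
\begin{equation}\label{uw}
w_{2m+1}=\dot u_m,\qquad w_{2m}=\tan(u_{m-1}-u_m)
\end{equation}
solves \eqref{sd} \cite{Wad,SZ}. We call a real solution $u$ rational if these two quantities are rational in $(m,t)$. This is the case for the solutions of \cite{SZ}.

\begin{Thm}\label{T6}
Up to adding integer multiples of $\pi$ to the individual $u_m$, the rational solutions of \eqref{NLSNE} are exactly
\begin{equation}\label{usol}
u_m=u_*+t\sinh b-m\arctan(\sinh a)+\arg f_{2m+1},\qquad u_*\in\mathbb R,
\end{equation}
with the data of Theorem~\ref{T3}. Here $\arg f_{2m+1}$ is a smooth branch on $\mathbb R^2$, and for every $t$
\[
\arg f_{2m+1}\Big|_{m=-\infty}^{m=+\infty}=\pi\Big(\lceil N_+/2\rceil\sgn(a+b)+\lceil N_-/2\rceil\sgn(a-b)\Big).
\]
\end{Thm}

\begin{proof}
The smooth branch exists by Theorem~\ref{T4}. For \eqref{usol} we have $\dot u_m=w_{2m+1}$. By \eqref{sd}, $u_{m-1}-u_m-\arctan w_{2m}$ is independent of $t$. It vanishes modulo $2\pi$, because $f_{2m-1}/f_{2m+1}\to1$ as $t\to\infty$. So \eqref{uw} holds and $u$ solves \eqref{NLSNE}. Conversely, \eqref{uw} determines $u$ from $w$ up to $u_*$ and multiples of $\pi$, so Theorem~\ref{T3} shows that the list is complete.

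The increment of the argument is $\pi$ times the number of zeros in the upper half of the $m$-plane minus the number in the lower half. By Theorem~\ref{T4} it does not depend on $t$, so we may use \eqref{roots}. Conjugate roots $z$ cancel, and each real root contributes $\pi\sgn(\ep\delta_1^\ep)=\pi\sgn\gamma_\ep$.
\end{proof}

\section{Rational solutions for the sd-lpmKdV equation \eqref{lp}}

We call a solution of \eqref{lp} rational if $\partial_t\ln v_n$ is rational in $(m,t)$ on each parity class. This includes every solution of the form $\varrho^ne^{\omega t}$ times a rational function, as in \cite{SZ}.

\begin{Thm}\label{T7}
The complex rational solutions of \eqref{lp} are exactly
\[
v_{2m}=C_0\Big(\frac{1-\beta}{1+\beta}\Big)^me^{\alpha t/p}\,\frac{F_{2m}}{G_{2m}},\qquad
v_{2m+1}=C_1\Big(\frac{1-\alpha}{1+\alpha}\Big)^me^{\beta t/p}\,\frac{F_{2m+1}}{G_{2m+1}},
\]
where $C_0C_1\ne0$ and the polynomials $F_n,G_n$ of Theorem~\ref{T2} are evaluated at time $t/(2p)$.
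\end{Thm}

\begin{proof}
With $t'=t/(2p)$, equation \eqref{lp} is equivalent to
\[
\partial_{t'}\ln v_n=2y_n,\qquad \frac{v_{n-1}}{v_{n+1}}=\frac{1+y_n}{1-y_n}.
\]
These relations imply \eqref{log} in the time $t'$, and $y$ is non-degenerate since $v_n\not\equiv0$. By Theorem~\ref{T2}, the first relation means $v_n=c_ne^{2y_n^0t'}F_n/G_n$ with constants $c_n$. By \eqref{log}, the quotient of the two sides of the second relation is then independent of $t'$. Letting $t'\to\infty$, we see that it equals $1$ exactly when $c_{n-1}/c_{n+1}=(1+y_n^0)/(1-y_n^0)$.
\end{proof}

\section{Conclusions}

We have classified the rational solutions of \eqref{NLSNE}--\eqref{sd} without assuming a boundary condition or a determinant ansatz. The two-periodic background and the two orders $N_\pm$ are consequences of rationality. For \eqref{sd}, the real solutions with a given background and admissible orders are parametrized by $\mathbb R^{N_++N_-}$, and Theorems~\ref{T4} and \ref{T5} describe the amplitudes and the large-time behaviour of all of them.

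Rationality in both variables is needed. The solution $w_{2m}=m$, $w_{2m+1}=-\tan t$ is rational in $m$ only, and any two real rational functions $w_0(t),w_1(t)$ generate a solution rational in $t$ at each site. Our argument relies on the reduction to the Toda lattice, so it does not cover the complex Ablowitz-Ladik equation.

\appendix
\section{Proofs of Lemmas \ref{L1} and \ref{L2}}

\begin{proof}[Proof of Lemma \ref{L1}]
By \eqref{Lax}, $h_m+V_m=-\phi_{m+1}/\phi_m$ and $h_m+\mu_1=U_m\phi_{m-1}/\phi_m$. Differentiating the second relation gives
\[
\dot h_m=(h_m+\mu_1)(h_{m-1}+V_{m-1}-h_m-V_m)=-U_m+U_m\phi_{m+1}\phi_{m-1}/\phi_m^2 .
\]
So the two expressions for $\wt U$ agree, and they give the two equations \eqref{Toda} for $(\wt U,\wt V)$.

The monic operators $(D-h_{m+1})(D+V_m)$ and $(D+\wt V_m)(D-h_m)$ have the same coefficient of $D$ and both annihilate $\phi_m$. Hence they are equal, which gives the first equation of \eqref{Lax} for $(D-h_m)\psi_m$. Next,
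\[
(D+\mu)(D-h_m)\psi_m=(D-h_m)(U_m\psi_{m-1})+\dot h_m(D+V_{m-1})\psi_{m-1}.
\]
The operator acting on $\psi_{m-1}$ on the right has order one and leading coefficient $\wt U_m$. It does not involve $\mu$, and it annihilates $\phi_{m-1}$. So it equals $\wt U_m(D-h_{m-1})$, which gives the second equation.

Finally, let $\psi$ be an eigenfunction at $\mu_1$ independent of $\phi$. By Abel's formula for \eqref{ODE}, the function $(D-h_m)\psi_m=\Wr(\phi_m,\psi_m)/\phi_m$ has logarithmic derivative $\wh h_m$. Then $\wt U_m+D\wh h_m=U_m-\dot V_m=U_{m+1}$ and $\wt V_m+\wh h_m-\wh h_{m+1}=V_{m+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Equation \eqref{Y} gives $\dot A_n=A_n(A_{n-1}-A_{n+1})$, and hence \eqref{Toda} for \eqref{UV}. Under \eqref{SR}, the recurrences \eqref{rec} for $\xi$ and $\eta$ read
\[
S_m+V_m+U_m/S_{m-1}=0,\qquad R_m+V_m+U_m/R_{m-1}=4 .
\]
This linear system for $U_m,V_m$ has the unique solution \eqref{UV}. Given this, \eqref{Lax} reduces to
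\[
D\ln\xi_m=-A_{2m},\qquad D\ln\eta_m=-A_{2m}-2(1+y_{2m}).
\]
These equations are consistent with \eqref{SR} if and only if
\[
D\ln(R_m/S_m)=2(y_{2m}-y_{2m+2}),\qquad D\ln S_m=A_{2m}-A_{2m+2}.
\]
The first condition is \eqref{Y} at $n=2m+1$. Given the first, the second is \eqref{Y} at $n=2m$. This proves both directions and the first formula in \eqref{yxi}. The second formula follows from \eqref{W}, since $4R_m/(R_m-S_m)=2+2y_{2m+1}$.
\end{proof}

\end{document}
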